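# The maximum degeneracy of X-rays of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The X-ray of a permutation is the sequence of antidiagonal sums of its matrix. We prove that the largest number of permutations of order $n$ with a common X-ray is $n!(\gamma+o(1))^n$, where $\gamma$ is given by a convex variational problem, and we describe the maximizing X-rays through the solution of that problem. We show that they have linearly many entries greater than one. This disproves, for all large $n$, the characterization stated by Bebeacua, Mansour, Postnikov and Severini, whose X-rays fall short of the maximum by an exponential factor. Finally, explicit bounds place $\gamma$ between $0.2567$ and $0.2594$.

## 1. Introduction

The enumeration of permutations according to their X-rays was proposed by Bebeacua, Mansour, Postnikov and Severini (2005). They called the number of permutations with a given X-ray its degeneracy, and computed the largest degeneracy for orders up to 8. They stated that the maximum is always attained by a central block of ones, with a single two in the middle when the order is even, and indicated an induction without giving it. Here, we find the exponential order of the maximum degeneracy and show that this statement fails for all large orders.

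X-rays arise in discrete tomography, where the degeneracy measures the ambiguity of a reconstruction. An X-ray can also be viewed as the multiset of rank sums of two rankings or, after reversing the columns, as the multiset of displacements of a permutation. For odd orders, the permutations whose X-ray is the central block correspond to the three-rowed zero-sum arrays of Bennett and Potts (1967), or to placements of nonattacking rooks on a hexagonal board. The stated characterization would therefore identify the maximum degeneracy with the number of these arrays.

Later work has mainly asked which sequences occur as X-rays. Brunetti, Del Lungo, Gritzmann and de Vries (2008) proved that recognizing them is NP-complete, and the binary case is studied by Nordh (2017), Davis and Schroeder (2026) and Li, Liu and Yao (2026). There are at most $\binom{3n-2}{n}$ X-rays of order $n$, so the maximum degeneracy is at least $n!(4/27)^n$. We know of no earlier determination of its exponential order. The closest counting results allow at most one point on each line. Eberhard, Manners and Mrazović (2019) counted permutations with distinct sums modulo $n$, and Simkin (2023) counted solutions of the $n$-queens problem to exponential order.

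Like Simkin, we match an entropy bound with a random greedy construction through a variational problem. The upper bound uses the random ordering method of Radhakrishnan (1997), as developed for hypergraphs by Luria (2017). The greedy process is of the kind studied by Spencer (1995), and guiding it by a fractional matching in order to count is an idea of Cuckler and Kahn (2009) and Kwan, Safavi and Wang (2024). In our problem the line sums are themselves unknown. Optimizing over their integer values gives a piecewise linear Legendre transform, and we show that its second linear piece of positive slope is reached at the optimum.

Section 2 sets out the notation and defines the functional to be minimized. Section 3 has two theorems on its minimizer, and Section 4 has the results on degeneracy. Numerical bounds for the constant are derived in Section 5, and the theorems are proved in Section 6.

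## 2. The degeneracy $\delta$ and the functional $\Phi$

The X-ray of a permutation $\pi$ of $\{1,\ldots,n\}$ is $x=(x_2,\ldots,x_{2n})$, where $x_s$ is the number of $i$ with $i+\pi(i)=s$. Let $\delta(x)$ be the number of permutations with X-ray $x$, and let $D_n=\max_x\delta(x)$. Put
$$
a_i=\frac{2i-n-1}{2n},\qquad c_s=\frac{s-n-1}{n},
$$
so that $a_i$ lies in $I=[-1/2,1/2]$ and $a_i+a_j=c_{i+j}$. The X-ray $x^0$ proposed by Bebeacua et al. (2005, Section 2) has $x^0_s=1$ if $|c_s|<1/2$ and $x^0_s=0$ otherwise, except that $x^0_{n+1}=2$ for even $n$.

Let $\ell$ be the convex function on $[0,\infty)$ which interpolates the values $\ell(j)=\log j!$ linearly. For $r>0$, define
$$
\psi(r)=\max_{v\ge0}\{v\log r-\ell(v)\}=\sum_{j\ge1}\log^+(r/j),\tag{1}
$$
and set $\psi(0)=0$. The maximum is attained exactly when $\lceil r\rceil-1\le v\le\lfloor r\rfloor$. In particular, an integer $j\geq 0$ attains it exactly when $j\le r\le j+1$.

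Let $\mathcal F$ be the set of positive, continuous, even functions on $I$. For $g\in\mathcal F$, extended by zero outside $I$, write $\rho_g=g*g$. This convolution is even and continuous, and it is positive exactly on $(-1,1)$. Define
$$
\Phi(g)=\int_{-1}^1\psi(\rho_g(c))\,dc-2\int_I\log g(a)\,da,
\qquad \kappa=\inf_{g\in\mathcal F}\Phi(g).\tag{2}
$$

## 3. The properties of $\Phi$

We first give the equations satisfied at the minimum.

**Theorem 1.** *The functional $\Phi$ has a unique minimizer $f$ in $\mathcal F$. With $\rho=\rho_f$, there is an even measurable function $w$ on $(-1,1)$ such that*
$$
\lceil\rho\rceil-1\le w\le\lfloor\rho\rfloor\tag{3}
$$
*and*
$$
f(a)\int_I f(b)\frac{w(a+b)}{\rho(a+b)}\,db=1\qquad\text{for all }a\in I.\tag{4}
$$

The symbols $f$, $\rho$ and $w$ keep this meaning from now on. Integrating (4) gives $\int w=1$.

**Theorem 2.** *The minimizer satisfies $\rho(0)>2$.*

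*Remark.* By (4), the function $f(a)f(b)w(a+b)/\rho(a+b)$ is a probability density on $I^2$ with uniform marginals, and under it $a+b$ has density $w$. Where $\rho(c)$ is not an integer, (3) says that $w(c)$ is the mode of the Poisson distribution with mean $\rho(c)$. The X-rays $x^0$ have the indicator of $I$ as their limiting profile, whereas Theorem 2 gives $w\ge2$ near the origin.

## 4. Asymptotics for the maximum degeneracy

For $r\geq0$ and integers $j\ge0$, put
$$
G(r,j)=\max\{\log(r^j/j!),\ \psi(r)-1\},
$$
with $0^0=1$. Then $G(r,j)\le\psi(r)$, with equality exactly when $j\le r\le j+1$. On a bounded range of $r$, each $G(\cdot,j)$ is continuous and all but finitely many equal $\psi-1$. These functions are therefore equicontinuous there.

Every member of $\mathcal F$ gives a bound for all X-rays at once.

**Theorem 3.** *For each $g\in\mathcal F$, uniformly over X-rays $x$ of order $n$,*
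$$
\log\delta(x)\le n\log n-2n-2n\int_I\log g+\sum_{s=2}^{2n}G(\rho_g(c_s),x_s)+o(n).\tag{5}
$$

For $g=f$, the resulting bound on $D_n$ is attained.

**Theorem 4.** *As $n\to\infty$,*
$$
\log D_n=n\log n+(\kappa-2)n+o(n).
$$
*Equivalently, $D_n=n!(\gamma+o(1))^n$, where $\gamma=e^{\kappa-1}$.*

**Theorem 5.** *For every $\varepsilon>0$ there is an $\eta>0$ such that, for large $n$, we have $\delta(x)\le e^{-\eta n}D_n$ whenever*
$$
\rho(c_s)-1-\varepsilon<x_s<\rho(c_s)+\varepsilon\tag{6}
$$
*fails for at least $\varepsilon n$ values of $s$. Further, there is an $\alpha>0$ such that, for large $n$, every X-ray with fewer than $\alpha n$ entries greater than one satisfies*
$$
\delta(x)\le e^{-\alpha n}D_n.
$$
*In particular, this holds for $x^0$, for both parities of $n$, and for every binary X-ray.*

*Remark.* Theorem 5 describes the maximizers only up to $o(n)$ entries, and it leaves a choice of two values where $\rho$ is an integer. We do not identify the exact maximizers or the first order at which $x^0$ ceases to be one.

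## 5. Numerical bounds

The following two calculations give
$$
-0.3599<\kappa<-0.3496,\qquad 0.2567<\gamma<0.2594.
$$
They are not used in the proofs of the theorems.

### 5.1. Lower bound

We use the hexagonal solution of the Colonel Blotto game; see Gross and Wagner (1950). Let $r=\max(|a|,|b|,|a+b|)$, and put $p(a,b)=4r$ for $r\le1/2$ and $p(a,b)=0$ otherwise. For $0\le a\le1/2$,
$$
\int p(a,b)\,db=4a^2+2\int_a^{1/2}4r\,dr=1.
$$
By symmetry, each of $a$, $b$ and $a+b$ is uniform on $I$ under $p$. For $c\in I$ and $g\in\mathcal F$, Jensen's inequality gives
$$
\log\rho_g(c)\ge\int p(a,c-a)\log\frac{g(a)g(c-a)}{p(a,c-a)}\,da.
$$
Integrate over $I$ and use $\psi\ge\log^+$. Since the hexagon of radius $r$ has area $3r^2$, we obtain
$$
\kappa\ge-\iint p\log p=-\int_0^{1/2}24r^2\log(4r)\,dr=\frac13-\log2.
$$

### 5.2. Upper bound

Take $g(a)=(12/13)^{1/2}(1+2|a|)$. Then $\rho_g=12R/13$, where $R$ is even and
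$$
R(c)=\begin{cases}\frac73-4c+2c^2+2c^3,&0\le c\le\frac12,\\[2pt]
(1-c)(1+c)^2-\frac13(1-c)^3,&\frac12\le c\le1.\end{cases}
$$
The function $R$ decreases on $[0,1]$ and $R(1/2)=13/12$. So
$$
\Phi(g)=\int_I\log\{R(c)(1+2|c|)\}\,dc-3(2\log2-1)+\int_I\log^+(6R/13).
$$
By Jensen's inequality, the first integral is at most
$$
\log\int_IR(c)(1+2|c|)\,dc=\log(179/80).
$$
Since $R$ is convex on $[0,1/2]$ and $R(1/20)<13/6$, the last integrand is at most $(1-20|c|)^+/13$. Hence
$$
\kappa\le\log\frac{179}{80}+3-6\log2+\frac1{260}<-0.3496.
$$

## 6. Proofs of theorems of Sections 3 and 4

**Proof of Theorem 1.** We solve a problem with bounds on $\log f$ and then show that the bounds are not reached.

Let $\mathcal U$ be the set of even measurable $u:I\to[-1,6]$, and let $\mathcal W$ be the set of even measurable $w:(-1,1)\to[0,e^{12}]$. Both sets are convex and weakly compact in $L^2$. With $e^u$ taken as zero outside $I$, put
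$$
L(u,w)=\int_{-1}^1\{w\log(e^u*e^u)-\ell(w)\}-2\int_Iu.
$$
The convolution lies between $e^{-2}(1-|c|)$ and $e^{12}(1-|c|)$, so $L$ is finite and norm continuous in each variable. It is convex in $u$, by Hölder's inequality, and concave in $w$. It is therefore weakly lower semicontinuous in $u$ and weakly upper semicontinuous in $w$. By the minimax theorem of Sion (1958), a function with these properties on a product of compact convex sets has a saddle point.

Let $(u,w)$ be a saddle point, and put $f=e^u$ and $\rho=f*f$. Since $\rho\le e^{12}$, the value $w(c)$ attains the maximum in (1), with $r=\rho(c)$, for almost every $c$. After changing $w$ on a null set we have (3). With $\Phi$ still defined by the formula in (2), we also have
$$
\Phi(f)=L(u,w)\le L(u',w)\le\Phi(e^{u'})\qquad\text{for }u'\in\mathcal U.\tag{7}
$$

Put
$$
h=w/\rho,\qquad K(a)=\int_If(b)h(a+b)\,db,\qquad m=fK.
$$
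These functions are even, and $0\le h\le1$. The derivative of $L(\cdot,w)$ at $u$ in a bounded direction $\xi$ is $2\int_I(m-1)\xi$. Minimality over $\mathcal U$ gives, almost everywhere,
$$
m\le1\ \text{ where }u>-1,\qquad m\ge1\ \text{ where }u<6.\tag{8}
$$

Let $\sigma=\int_If$. Since $m\le f\sigma$, (8) gives $m\le\max(1,\sigma/e)$. Also $w\ge\rho-1$, so
$$
\sigma^2-2\le\int w=\int_Im\le\max(1,\sigma/e).
$$
This is impossible if $\sigma>e$. Hence $m\le1$ almost everywhere and $\sigma\le\sqrt3$. The second part of (8) now gives $f\ge1/\sqrt3$ almost everywhere.

To bound $f$ above, take $e^{u'}=\sqrt2$ in (7). We have $\Phi(\sqrt2)=\log2-1$ and $\psi\ge0$, so $\int_Iu>0.15$. For $0<c\le0.01$, Jensen's inequality gives
$$
\int_{-1/2}^{c-1/2}u\le c\log(\sqrt3/c)<0.06.
$$
A second application gives
$$
\rho(c)\ge(1-c)\exp\Bigl\{\frac2{1-c}\int_{c-1/2}^{1/2}u\Bigr\}\ge0.99e^{0.18}>1.
$$
For $0<|c|\le0.01$ it follows that $w\ge1$ and $h\ge w/(w+1)\ge1/2$. For every $a\in I$, the interval $a+I$ contains $[0,0.01]$ or $[-0.01,0]$. Thus $K\ge1/(200\sqrt3)$, and $f\le200\sqrt3<e^6$ almost everywhere.

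By (8), $m=1$ almost everywhere. The function $K$ is continuous, being a convolution of bounded functions with bounded supports. Replacing $f$ by $1/K$ changes it only on a null set, and gives $f\in\mathcal F$ and (4).

The convex functional $L(\cdot,w)$ now has zero derivative at $u$ in every bounded direction. For every $g\in\mathcal F$, therefore,
$$
\Phi(g)\ge L(\log g,w)\ge L(u,w)=\Phi(f).\tag{9}
$$

Suppose that equality holds in (9). By convexity, $\log\sqrt{fg}$ also minimizes $L(\cdot,w)$. So the Cauchy–Schwarz inequality $\rho_{\sqrt{fg}}^2\le\rho_f\rho_g$ is an equality at almost every point where $w>0$, and by continuity at zero. This says that $(\int fg)^2=\int f^2\int g^2$, so $g=\lambda f$ for a constant $\lambda$.

Equality in the first part of (9) means that (3) also holds almost everywhere with $\lambda^2\rho$ in place of $\rho$. If $\lambda\ne1$, there is a nonempty open set on which 1 lies strictly between $\rho$ and $\lambda^2\rho$. On this set we would have both $w=0$ and $w\ge1$ almost everywhere. Thus $g=f$. $\square$

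**Proof of Theorem 2.** Suppose that $\rho(0)=\int_If^2\le2$. For $0<c<1$, the Cauchy–Schwarz inequality gives
$$
\rho(c)=\int_{c-1/2}^{1/2}f(a)f(c-a)\,da\le\int_{c-1/2}^{1/2}f^2.\tag{10}
$$
Since $f$ is positive and even, the right side is less than 2, and it is less than 1 when $c>1/2$. By (3), $w\le1$ almost everywhere and $w=0$ outside $I$. As $\int w=1$, we have $w=1$ almost everywhere on $I$. Then $\rho\ge1$ on $I$, by (3) and continuity.

Taking $c=1/2$ in (10) now gives
$$
1\le\int_0^{1/2}f(a)f(1/2-a)\,da\le\int_0^{1/2}f^2\le1.
$$
It follows that $f(a)=f(1/2-a)$ on $[0,1/2]$, and in particular $f(0)=f(1/2)$. However, (4) at $a=0$ and at $a=1/2$ gives
$$
\frac1{f(0)}=2\int_0^{1/2}\frac{f(c)}{\rho(c)}\,dc,
\qquad
\frac1{f(1/2)}=\int_0^{1/2}\frac{f(1/2-c)}{\rho(c)}\,dc=\int_0^{1/2}\frac{f(c)}{\rho(c)}\,dc.
$$
So $f(1/2)=2f(0)$, which is a contradiction. $\square$

**Proof of Theorem 3.** Put $g_i=g(a_i)$, $B=\max g$ and
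$$
r_s=\frac1n\sum_{i+j=s}g_ig_j=\rho_g(c_s)+o(1).\tag{11}
$$
The error in this Riemann sum is uniform in $s$.

Take $x_s$ labelled tokens of type $s$, for each $s$. Consider the assignments of a cell $Y_z$ to each token $z$ in which tokens of type $s$ go to the antidiagonal $i+j=s$ and the $n$ cells form a permutation matrix. There are $\delta(x)\prod_s x_s!$ such assignments. Let $Y$ be uniformly distributed on them.

Independently, give the tokens independent uniform marks $\tau_z\in[0,1]$, and reveal their cells in decreasing order of the marks. Give cell $(i,j)$ weight $g_ig_j$. Let $W_z$ be the total weight of the cells on the antidiagonal of $z$ whose row and column have not been used before $z$.

For a fixed order, the conditional entropy of $Y_z$ is at most its cross entropy relative to these weights divided by $W_z$. The weights of the chosen cells always have product $\prod_i g_i^2$. The chain rule, averaged over the order, therefore gives
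$$
\log\delta(x)+\sum_s\log x_s!\le\sum_z\mathbf E\log W_z-2\sum_i\log g_i.
$$

Condition on $Y$ and on $\tau_z=\tau$, where $z$ has type $s$. Take a cell of antidiagonal $s$ which is not in the permutation matrix. Its row and column belong to two distinct tokens, neither of which is $z$. It therefore contributes to $W_z$ with probability $\tau^2$. The other $x_s$ cells have total weight at most $B^2x_s$. By Jensen's inequality,
$$
\log\delta(x)\le n\log n-2\sum_i\log g_i+\sum_s\Bigl\{x_s\int_0^1\log\Bigl(\tau^2r_s+\frac{B^2x_s}n\Bigr)d\tau-\log x_s!\Bigr\}.\tag{12}
$$

If $x_s\le\sqrt n$, then
$$
\tau^2r_s+B^2x_s/n\le(r_s+n^{-1/4})(\tau^2+B^2n^{-1/4}),
$$
and the integral is at most $\log(r_s+n^{-1/4})-2+o(1)$. If $x_s>\sqrt n$, the integral is at most $\log(2B^2)$, so for large $n$ the term in braces is at most $-2x_s-1$. Since $G\ge-1$, in both cases that term is at most
$$
G(r_s+n^{-1/4},x_s)-2x_s+o(1)x_s,
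$$
uniformly in $s$ and $x$. Now use $\sum x_s=n$, (11) and the equicontinuity of the functions $G(\cdot,j)$ to obtain (5). $\square$

**Proof of Theorem 4.** The upper bound follows from Theorem 3 with $g=f$, since $G\le\psi$. For the lower bound, we construct a random permutation with large entropy whose X-ray has small entropy. Write $f_i=f(a_i)$, and define $r_s$ by (11) with $g=f$.

*Rounding the profile.* Let $J_s$ be the closed interval of length $1/n$ centered at $c_s$. Put $w_s=n\int_{J_s}w$ and
$$
y_s=\Bigl\lfloor\sum_{j\le s}w_j\Bigr\rfloor-\Bigl\lfloor\sum_{j<s}w_j\Bigr\rfloor.
$$
Then $y_s$ is $\lfloor w_s\rfloor$ or $\lceil w_s\rceil$, and every sum of consecutive differences $y_s-w_s$ has modulus less than one. By (3), $y_s\le\max_{J_s}\rho$ and $y_s+1\ge\min_{J_s}\rho$. So some $c\in J_s$ satisfies $y_s\le\rho(c)\le y_s+1$.

Consequently the $y_s$ are bounded, $r_s=\max(\rho(c_s),1)+o(1)$ whenever $y_s>0$, and
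$$
y_s\log r_s-\log y_s!=\psi(\rho(c_s))+o(1)\tag{13}
$$
uniformly in $s$.

Form a hypergraph whose vertices are the $n$ rows, the $n$ columns and $y_s$ labelled tokens of each type $s$. An edge $e$ consists of a row $i$, a column $j$ and a token of type $i+j$. Give it weight
$$
p_e=\frac{f_if_j}{nr_{i+j}}.
$$
The numbers $np_e$ are bounded away from zero and infinity, and each pair of vertices lies in a bounded number of edges.

The total weight at a token is one. The total weight at row or column $i$ is
$$
\frac{f_i}n\sum_{s=i+1}^{i+n}y_s\frac{f(c_s-a_i)}{\max(\rho(c_s),1)}+o(1).
$$
Split this sum into blocks of about $\sqrt n$ terms. The factor multiplying $y_s$ varies by $o(1)$ on each block, so replacing $y_s$ by $w_s$ changes the expression by $o(1)$. Since $w=0$ where $\rho<1$, (4) shows that the expression is $1+o(1)$, uniformly in $i$.

The number of tokens is therefore $N=\sum_ep_e=n+o(n)$. Put $A=\sum_ep_e\log(np_e)$, which is $O(n)$. Summing the three terms of $\log(np_e)$ over rows, columns and tokens gives
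$$
A=2n\int_I\log f-\sum_sy_s\log r_s+o(n).
$$
Hence, by (13),
$$
-A-\sum_s\log y_s!=\kappa n+o(n).\tag{14}
$$

*The greedy process.* Start with the empty matching, and call a vertex free while it is uncovered. In continuous time, add each edge $e$ whose vertices are all free at rate $p_e$. Let $P_S(t)$ be the probability that all vertices of a set $S$ are free at time $t$, and put $q(t)=(1+2t)^{-1/2}$. We claim that, for fixed $k$ and $t$,
$$
P_S(t)=q(t)^k+o(1)\qquad\text{uniformly over }|S|=k.\tag{15}
$$

We have
$$
P_S'(t)=-\sum_{e:\,e\cap S\ne\varnothing}p_eP_{S\cup e}(t),\qquad (q^k)'=-kq^{k+2}.
$$
The edges meeting $S$ in more than one vertex have total weight $o(1)$, and those meeting it in exactly one have total weight $k+o(1)$. Define
$$
d_k(t)=\limsup_{n\to\infty}\max_{|S|=k}|P_S(t)-q(t)^k|.
$$
Suppose that all the $d_k$ vanish at $t_0$, as they do at zero. Integrating and applying the reverse Fatou lemma gives $d_k(t)\le k\int_{t_0}^td_{k+2}$. Since every $d_k$ is at most one, $j$ iterations give
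$$
d_k(t)\le\frac{k(k+2)\cdots(k+2j-2)}{j!}(t-t_0)^j.
$$
The right side tends to zero as $j\to\infty$ if $0\le t-t_0\le1/4$. Advancing in steps of $1/4$ proves (15).

Fix $T>0$ and put $\theta=q(T)$. Let $M$ be the matching at time $T$, and let $t_e$ be the time at which $e\in M$ was added. Take uniformly bounded numbers $\beta_e$ and a continuous function $\phi$ on $[0,T]$. By (15) and bounded convergence,
$$
\mathbf E\sum_{e\in M}\beta_e\phi(t_e)
=\sum_ep_e\beta_e\int_0^TP_e(t)\phi(t)\,dt
=\sum_ep_e\beta_e\int_0^Tq^3\phi+o(n).\tag{16}
$$
As $\int_0^Tq^3=1-\theta$, the number $U=n-|M|$ of free rows satisfies $\mathbf EU=\theta n+o(n)$.

*Counting.* Complete the cells of $M$ to a permutation $\pi$ by matching the free rows uniformly at random to the free columns. With respect to counting measure on $(M,\pi)$ and Lebesgue measure on $(t_e)_{e\in M}$, the outcome has density
$$
\mu=\frac1{U!}\exp\Bigl\{-\int_0^T\Lambda(t)\,dt\Bigr\}\prod_{e\in M}p_e.
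$$
Here $\Lambda(t)$ is the total weight of the edges whose vertices are all free at time $t$, so $\mathbf E\int_0^T\Lambda=\mathbf E|M|$.

Let $V$ be the vector listing the indicators of the free rows, the indicators of the free tokens, and the numbers of completing cells on the antidiagonals. It has $d=3n-1+N$ nonnegative integer coordinates, with sum $|V|=3U+N-n$.

The vector $V$ determines the X-ray of $\pi$, so given $V$ there are at most $D_n$ choices for $\pi$. Then $\pi$ and the free rows determine the cells of $M$, and the used tokens can be attached to these cells in at most $\prod_sy_s!$ ways. Since $\sum_V(1-\theta)^d\theta^{|V|}\le1$ and $\int_0^Tq^3\le1$, the function
$$
\nu=\frac{(1-\theta)^d\theta^{|V|}}{D_n\prod_sy_s!}\prod_{e\in M}q(t_e)^3
$$
has total integral at most one on the space of outcomes. Jensen's inequality gives $\mathbf E\log(\nu/\mu)\le0$, that is,
$$
\begin{aligned}
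\log D_n\ge{}&-\mathbf E\sum_{e\in M}\log p_e+\mathbf E\log U!+\mathbf E|M|+3\mathbf E\sum_{e\in M}\log q(t_e)\\
&-\sum_s\log y_s!+d\log(1-\theta)+\mathbf E|V|\log\theta.
\end{aligned}\tag{17}
$$

By (16),
$$
-\mathbf E\sum_{e\in M}\log p_e=\mathbf E|M|\log n-(1-\theta)A+o(n)
$$
and
$$
\mathbf E\sum_{e\in M}\log q(t_e)=n\int_\theta^1\log v\,dv+o(n)\ge-n+o(n).
$$
From $U!\ge(U/e)^U$ and convexity,
$$
\mathbf E\log U!\ge\mathbf EU\log n+n(\theta\log\theta-\theta)+o(n).
$$
Substituting in (17), and using $|M|+U=n$ and (14), we find
$$
\log D_n\ge n\log n+(\kappa-2)n+\theta A+n\{4\theta\log\theta-2\theta+4\log(1-\theta)\}+o(n).
$$
The ratio $A/n$ is bounded independently of $T$. Letting first $n$ and then $T$ tend to infinity proves the lower bound. $\square$

**Proof of Theorem 5.** Theorem 3 with $g=f$ and Theorem 4 give, uniformly in $x$,
$$
\log\frac{\delta(x)}{D_n}\le-\sum_s\{\psi(\rho(c_s))-G(\rho(c_s),x_s)\}+o(n).
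$$
Every term in braces is nonnegative. For $0\le r\le\max\rho$, the function $\psi(r)-G(r,j)$ is continuous, vanishes only when $j\le r\le j+1$, and equals one for all large $j$. By compactness, it is at least some $\zeta>0$ whenever $r\le j-\varepsilon$ or $r\ge j+1+\varepsilon$. The first assertion follows with $\eta=\varepsilon\zeta/2$.

By Theorem 2 and continuity, we may choose $\varepsilon>0$ so that $\rho\ge2+\varepsilon$ on $[-\varepsilon,\varepsilon]$. At least $2\varepsilon n-1$ of the $c_s$ lie in this interval, and (6) fails at each of them for which $x_s\le1$. If fewer than $\varepsilon n/2$ entries exceed one, there are at least $\varepsilon n$ failures for large $n$. The second assertion follows with $\alpha=\min(\varepsilon/2,\eta)$. $\square$
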